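\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\title{Short proofs for finite beta-expansions\\ with negative bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}
\maketitle
\begin{abstract}
Kr\v{c}m\'arikov\'a, Steiner and V\'avra determined the cubic Pisot units with the negative finiteness property.
We give a short self-contained proof of their theorem, in which one argument, based on the nonnegativity of the digits, covers all these units.
We also simplify the proofs of their results on bases of higher degree and on the fractional parts of sums and differences of $(-\beta)$-integers.
\end{abstract}

\section{Introduction}
The study of expansions in a real base $\beta>1$ goes back to R\'enyi~\cite{REN}.
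Frougny and Solomyak~\cite{FRSO} asked when all nonnegative elements of $\Z[\beta^{-1}]$ have finite expansions.
Sufficient conditions can be found in~\cite{FRSO,HOL}, and Akiyama~\cite{AKI} answered the question for cubic units.

Ito and Sadahiro~\cite{IS09} defined expansions in the base $-\beta$ by iterating the map
\[
T_{-\beta}(x)=-\beta x-\lfloor-\beta x-\ell_\beta\rfloor \quad\mbox{on}\quad [\ell_\beta,\ell_\beta+1),\qquad \ell_\beta=\tfrac{-\beta}{\beta+1}.
\]
If these expansions are finite on all of $\Z[\beta^{-1}]$, then $\beta$ is said to have the \emph{negative finiteness property}, or Property~($-$F).
Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{MPV11} settled the quadratic case, and V\'avra~\cite{VAV} treated the roots of $x^3-mx^2-mx-m$ by means of transducers.
The four theorems below are due to Kr\v{c}m\'arikov\'a, Steiner and V\'avra~\cite{KSV}.
The first one is an obstruction.

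\begin{theorem}\label{t:not}
Property ($-$F) fails if the $T_{-\beta}$-orbit of $\ell_\beta$ contains~$0$.
It also fails if $p(\beta)=0$ for some $p\in\Z[x]$ with $|p(-1)|=1$.
\end{theorem}

Our main purpose is to give a simpler proof of the second one.

\begin{theorem}\label{t:cubic}
A cubic Pisot unit with minimal polynomial $x^3-ax^2+bx-c$ has Property ($-$F) exactly when $c=1$, $-1\le b<a$ and $|a|+|b|\ge2$.
\end{theorem}

The other two concern arbitrary degrees.

\begin{theorem}\label{t:bonacci}
Let $d,m$ be positive integers.
A root $\beta>1$ of $x^d-m(x^{d-1}+\dots+x+1)$ has Property ($-$F) exactly when $d\in\{1,3,5\}$.
\end{theorem}

\begin{theorem}\label{t:dominant}
Let $a_1,\dots,a_d$ be nonnegative integers with $a_1\ge a_2+\dots+a_d+2$.
Then a root $\beta>1$ of $x^d-a_1x^{d-1}+a_2x^{d-2}-\dots+(-1)^da_d$ has Property ($-$F).
\end{theorem}

In~\cite{KSV}, the proof of Theorem~\ref{t:cubic} splits into five ranges of~$b$, most of which are divided further.
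It uses three finiteness criteria for shift radix systems, three tables of orbits, numerical values for two individual bases, and Theorem~\ref{t:bonacci} for the Tribonacci number.
None of these is needed here.
We keep two standard ideas, and prove each in a few lines: the integer coordinates behind shift radix systems~\cite{HOL,ABBPT,KSV}, and Brunotte's comparison of neighbouring orbits~\cite{BRU,SUR}.
They turn a counterexample into a sequence over $\{-1,0,1\}$, which is then seen to produce a negative digit.
Inequalities for digits play a similar role for canonical number systems; see~\cite{AR}.

Section~\ref{s:fin} contains the proofs of all four theorems.
For Theorem~\ref{t:not} we only recall the argument of~\cite{KSV}.
For Theorem~\ref{t:dominant}, the signs of the digits replace the long estimate in~\cite{KSV}.
For Theorem~\ref{t:bonacci}, a binary recurrence replaces the tables of orbits and explains the answer: for odd~$d$, Property~($-$F) fails when $d-1$ is a sum of twos and threes with at least one three.
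Section~\ref{s:add}, which is not needed for these proofs, deals with the remaining theorem of~\cite{KSV}, on fractional parts.
There a short induction replaces the construction of an invariant subset of~$\Z^3$ and its verification in seven cases.

\section{$(-\beta)$-expansions}
We write $T=T_{-\beta}$, $\eta=\frac1{\beta+1}$ and $I=[\ell_\beta,\ell_\beta+1)=[\eta-1,\eta)$.
The interior of $I$ is~$I^\circ$, and $\equiv$ denotes congruence modulo~$1$.
Thus $T(x)$ is the point of $I$ congruent to $-\beta x$.
The \emph{digit} of $x\in I$ is the integer $-\beta x-T(x)$.
It lies in $(-1,\beta]$, hence in $\{0,1,\dots,\lfloor\beta\rfloor\}$.

For real $x$, choose $k\ge0$ with $x/(-\beta)^k\in I^\circ$.
The digits $x_1,x_2,\dots$ along the orbit of this point give the \emph{$(-\beta)$-expansion} $x=\sum_{i\ge1}x_i(-\beta)^{k-i}$; increasing $k$ only adds leading zeros.
The length of its fractional part is
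\[
\fr(x)=\inf\{n\ge0:\ T^{k+n}(x/(-\beta)^k)=0\},
\]
and the \emph{$(-\beta)$-integers} form the set $\Z_{-\beta}=\{x:\fr(x)=0\}$.

We say that $x\in I$ \emph{terminates} if its orbit contains~$0$.
This means that its expansion is finite; for $x=\ell_\beta$, note that $T(\ell_\beta/\beta^2)=\ell_\beta$.
Hence Property~($-$F) holds if and only if all points of $\Z[\beta^{-1}]\cap I$ terminate.
The orbits of these points enter $\Z[\beta]$.
So if Property~($-$F) fails, some point of $\Z[\beta]\cap I$ does not terminate.

\section{Finiteness}\label{s:fin}
\begin{proof}[Proof of Theorem~\ref{t:not}]
The point $-\eta$ is fixed by~$T$, so $-\eta/(-\beta)^j$ does not terminate for any $j\ge0$.
The first hypothesis gives $\eta=1+\ell_\beta\in\Z[\beta^{-1}]$.
The second one gives $\eta\in\Z[\beta]$, because $\beta+1$ divides $p(\beta)-p(-1)=\pm1$.
In both cases, $-\eta/(-\beta)^j\in\Z[\beta^{-1}]$ for large~$j$.
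\end{proof}

From now on, $\beta$ is a root of $x^d-a_1x^{d-1}+\dots+(-1)^da_d\in\Z[x]$.
Set $r_0=1$ and $r_i=a_i-\beta r_{i-1}$ for $1\le i\le d$.
Then $r_0,\dots,r_{d-1}$ generate the additive group $\Z[\beta]$, and $r_d=0$, which gives
\begin{equation}\label{e:r}
r_i=\frac{a_{i+1}}{\beta}-\frac{a_{i+2}}{\beta^2}+\dots\pm\frac{a_d}{\beta^{d-i}}.
\end{equation}
For any integers $u_n$, the numbers
\begin{equation}\label{e:xi}
\xi_n=-(u_n+r_1u_{n-1}+\dots+r_{d-1}u_{n-d+1})
\end{equation}
satisfy
\begin{equation}\label{e:digit}
-\beta\xi_{n-1}-\xi_n=u_n+a_1u_{n-1}+\dots+a_du_{n-d}.
\end{equation}
Consequently, if $\xi_0$ is given in the form~\eqref{e:xi} and $\xi_n\equiv-\beta\xi_{n-1}$ for $n\ge1$, then we can choose $u_1,u_2,\dots$ successively so that \eqref{e:xi} holds for all $n\ge0$.
We call the $u_n$ \emph{coordinates} of $(\xi_n)$.

The next lemma is Brunotte's argument.

\begin{lemma}\label{l:witness}
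Let $G=-G$ be a set of real numbers such that the additive group generated by $G\cup\{1\}$ contains $\Z[\beta]$.
If Property ($-$F) fails, then there is a sequence $(\xi_n)_{n\ge0}$ in $(-1,1)$ with $\xi_0\in G+\Z$ and $\xi_{n+1}\equiv-\beta\xi_n$, such that $\xi_n\in I\setminus\{0\}$ for all large~$n$.
\end{lemma}

\begin{proof}
Walk from $0$ to a point that does not terminate, by adding elements of $G$ and reducing modulo $1$ into~$I$.
Some step leads from a point $x$ that terminates to a point $y$ that does not.
Take $\xi_n=T^n(y)-T^n(x)$.
\end{proof}

For large $n$, the number~\eqref{e:digit} is then the digit of~$\xi_{n-1}$.
Taking $G=\{\pm r_1,\dots,\pm r_{d-1}\}$, we see that a base without Property~($-$F) admits an integer sequence $(u_n)_{n>-d}$ such that
\begin{itemize}
\item[(W1)] one of $u_{-d+1},\dots,u_{-1}$ is $\pm1$ and the others are~$0$;
\item[(W2)] $|\xi_n|<1$ for all $n\ge0$;
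\item[(W3)] $\xi_n\in I\setminus\{0\}$ for all large $n$;
\item[(W4)] $u_n+a_1u_{n-1}+\dots+a_du_{n-d}\ge0$ for all large $n$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:dominant}]
Let $S=a_2+\dots+a_d$.
From $S+2-\beta\le r_1\le S/\beta$ we get $S\le\frac{\beta(\beta-2)}{\beta-1}<\beta-1$.
Hence \eqref{e:r} gives
\[
\sum_{i\ge1}|r_i|\le\frac S{\beta-1}<1 \qquad\mbox{and}\qquad \sum_{r_i<0}|r_i|\le\frac S{\beta^2-1}<\eta.
\]
Suppose that $(u_n)$ satisfies (W1)--(W4).
By induction, the first estimate and (W2) give $|u_n|\le1$ for all~$n$.
Since $a_1>S+1$, (W4) shows that $u_n\in\{0,1\}$ for large~$n$.
By the second estimate, $u_n=1$ then implies $\xi_n<\eta-1$.
So $u_n$ and $\xi_n$ eventually vanish, contrary to~(W3).
\end{proof}

We come to the cubic units.
The necessity of the conditions rests on the same obstructions as in~\cite{MPV11,KSV}.

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
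Let $p$ be the minimal polynomial, with roots $\beta,\beta',\beta''$.
If $c=-1$, then $p(0)>0$, so we may assume that $\beta'<0$.
A finite expansion $-1=\sum x_i(-\beta)^{k-i}$ would give $-1=\sum x_i(-\beta')^{k-i}\ge0$, so Property~($-$F) fails.

Let $c=1$.
As $\beta$ is the only root in $[1,\infty)$, we have $b-a=p(1)<0$.
Put
\[
t=r_2=1/\beta,\qquad s=r_1=a-\beta=bt-t^2,
\]
so that $\xi_n=-(u_n+su_{n-1}+tu_{n-2})$ and $I=[\frac{-1}{1+t},\frac t{1+t})$.

If $b\le-2$, then $0<(1+\beta')(1+\beta'')=1+s+t<1-t$.
Thus $-(1+s+t)$ is a nonzero point of $\Z[\beta^{-1}]\cap I$.
It is fixed by~$T$, by \eqref{e:digit} with all $u_n=1$, so Property~($-$F) fails.

Let $-1\le b<a$.
At the golden ratio $\gamma$ we have $p(\gamma)=\gamma\,(b+2-a\gamma)$.
If $|a|+|b|\le1$, i.e., $(a,b)\in\{(0,-1),(1,0)\}$, then $p(\gamma)>0$, hence $t+t^2>1$.
In this case $T^{-1}(0)=t\Z\cap I=\{0\}$, and Property~($-$F) fails again.

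It remains to prove Property~($-$F) when $-1\le b<a$ and $|a|+|b|\ge2$.
Now $a\ge2$ or $(a,b)=(1,-1)$, thus $p(\gamma)<0$ and
\[
t+t^2<1.
\]
We have $|s|<1$, because $s\ge-t-t^2$ and $(\beta-1)(1-s)=a-b-1+t>0$.
Let $\varepsilon$ be the sign of~$s$, so $\varepsilon=1$ for $b\ge1$ and $\varepsilon=-1$ for $b\in\{-1,0\}$.
Suppose that $(u_n)$ satisfies (W1)--(W4).

\smallskip
\emph{All $u_n$ lie in $\{-1,0,1\}$.}
Otherwise, let $n$ be minimal with $|u_n|\ge2$.
Then $|su_{n-1}+tu_{n-2}|>1$, so the two summands are nonzero and have the same sign, and $n\ge1$ by~(W1).
Moreover $|s|+t>1$, which excludes $b=0$ and $b=1$.
Hence $|s|=t\,|b-t|>t$.
As $u_{n-1}$ and $su_{n-2}$ have the same sign, we get $|\xi_{n-1}|\ge1+|s|-t>1$, contrary to~(W2).

From here on, we consider only large indices.

\smallskip
\emph{The pair $(u_{n-2},u_{n-1})$ is neither $(1,0)$ nor $(-\varepsilon,1)$.}
We have $-t\in I$ and $t^2\in I$, and also $\varepsilon t-s\in I$ because
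\[
\min(t-1,-t)<\varepsilon t-s=t^2-(b-\varepsilon)t\le t^2.
\]
Since $\xi_n\in I$, both pairs therefore force $u_n=0$.
So the first pair gives $\xi_n=0$, contrary to~(W3), and the second pair leads to the first.

\smallskip
\emph{The value $1$ does not occur.}
Let $u_n=1$.
Then $u_{n-1}\in\{0,\varepsilon\}$, so $su_n+tu_{n-1}$ has sign~$\varepsilon$, and (W2) gives $u_{n+1}\ne\varepsilon$.
As $u_{n+1}\ne0$, every $1$ is followed by~$-\varepsilon$.
For $\varepsilon=-1$, this is the excluded pair $(1,1)$.
For $\varepsilon=1$, it follows that $u_{n-1}=0$, $u_{n+1}=-1$ and $u_{n+2}\le0$.
Then
\[
u_{n+2}+au_{n+1}+bu_n+u_{n-1}\le b-a<0,
\]
contrary to~(W4).

\smallskip
Finally, adding two consecutive inequalities (W4) gives
\[
u_n+(a+1)u_{n-1}+(a+b)u_{n-2}+(b+1)u_{n-3}+u_{n-4}\ge0.
\]
The coefficients are nonnegative and none of these $u_j$ is positive.
Hence $u_n=0$ for all large~$n$, contrary to~(W3).
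\end{proof}

For the generalized $d$-bonacci numbers, we choose a different set~$G$.
For $m=1$, numbers of the same shape occur in Hejda's description~\cite{HEJ} of the periodic points of the symmetric $\beta$-transformation.

\begin{proof}[Proof of Theorem~\ref{t:bonacci}]
For even $d$, the polynomial takes the value $1$ at $-1$, and Theorem~\ref{t:not} applies.
The case $d=1$ is contained in Theorem~\ref{t:dominant}.
Let $d\ge3$ be odd.

Put $e_k=m\beta^{-k}$, so that $e_1+\dots+e_d=1$.
For $c\in\{0,1\}^d$, let $e(c)=\sum c_ke_k$, and let $\pi(c)$ be the point of $I$ congruent to~$e(c)$.
If a bar exchanges $0$ and~$1$, then
\begin{equation}\label{e:words}
e(c)-1=-e(\bar c)\qquad\mbox{and}\qquad \beta e(c)\equiv e(c_2\cdots c_d0).
\end{equation}
The group generated by $G=\{\pm e(c):c\in\{0,1\}^d\}$ contains $1$ and is stable under multiplication by~$\beta$, so Lemma~\ref{l:witness} applies.
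By~\eqref{e:words}, each term of the sequence in that lemma is congruent to some~$e(c)$.
Hence Property~($-$F) holds if and only if all $\pi(c)$ terminate.

The map $e$ is increasing for the lexicographic order, as $e_{k+1}+\dots+e_d<\beta^{-k}\le e_k$.
For $c^*=0101\cdots0$ we have $(\beta+1)e(c^*)=1-e_d$, hence $e(c^*)<\eta<e(c^*)+e_d$.
So $\pi(c)=e(c)$ if $c\le c^*$, and $\pi(c)=-e(\bar c)$ otherwise.
By~\eqref{e:words},
\[
T(\pi(c))=\pi(\bar c_2\cdots\bar c_d\,\delta),\qquad\mbox{where $\delta=1$ if $c\le c^*$, and $\delta=0$ otherwise.}
\]
Replace $c$ by its letterwise sum $g$ with $c^*$ modulo~$2$.
The rule becomes $g\mapsto g_2\cdots g_d\,\delta$, and $c\le c^*$ means that $g$ has an odd number of leading zeros.
Thus the orbits of the points $\pi(c)$ are described by the binary sequences $(g_n)_{n\ge1}$ with
\begin{equation}\label{e:register}
g_{n+d}=L_n\bmod2,\qquad L_n=\mbox{number of leading zeros of }g_n\cdots g_{n+d-1}.
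\end{equation}
As $\pi(c)=0$ only for $c=0^d$ and $c=1^d$, an orbit contains $0$ if and only if the sequence eventually alternates.

If $L_n$ is odd, then $L_{n+1}=L_n-1$, so $11$ does not occur after position~$d$.
For $n>d$, therefore, $g_{n+1}=1$ implies $L_n=1$ and $g_{n+d}=1$.
Thus $g_{n+d}\ge g_{n+1}$, and the sequence eventually has period $d-1$.
Its periodic part is not zero, since $0^d$ is followed by~$1$.
It does not contain $0001$, since $L_n=3$ gives $g_{n+d}=1\ne g_{n+1}$.
So it consists of blocks $01$ and~$001$.
Conversely, any sequence of period $d-1$ made of these blocks satisfies~\eqref{e:register}, because $L_n$ is then odd exactly when $g_{n+1}=1$.

Hence Property~($-$F) fails if and only if $d-1=2i+3j$ with $i\ge0$ and $j\ge1$.
As $d-1$ is even, this means that $d\ge7$.
\end{proof}

\section{Addition and subtraction}\label{s:add}
The following result is \cite[Theorem~9]{KSV}; the case $m=1$ appeared earlier in~\cite{VAV}.

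\begin{theorem}\label{t:fr}
Let $m$ be a positive integer and let $\beta>1$ be a root of $x^3-mx^2-mx-m$.
The maximum of $\fr(x\pm y)$ over $x,y\in\Z_{-\beta}$ is $3m+4$ if $m\ge3$ is odd, and $3m+3$ otherwise.
\end{theorem}

With $e_k=m\beta^{-k}$ as above, we have
\[
e_1+e_2+e_3=1,\qquad \beta=m+1-e_3,\qquad \eta=e_2+e_3\eta,\qquad r_1=e_3-1,\qquad r_2=e_1.
\]
Put $\theta(p,q)=e_2p+e_3(p-q)$ and $h_n=u_n-u_{n-1}+u_{n-2}$.
Then \eqref{e:xi} and \eqref{e:digit} read
\begin{equation}\label{e:h}
\xi_n=\theta(u_{n-2},u_{n-1})-h_n,\qquad -\beta\xi_{n-1}-\xi_n=u_n+mh_{n-1}.
\end{equation}
For $P\in\Z^2$, write $\theta(P)=\kappa(P)+\phi(P)$ with $\kappa(P)\in\Z$ and $\phi(P)\in I$.
Then $\xi_n\in I$ means that $h_n=\kappa(u_{n-2},u_{n-1})$, so
\[
T\circ\phi=\phi\circ\tau,\qquad\mbox{where}\quad \tau(p,q)=(q,\ q-p+\kappa(p,q)).
\]
The polynomial has no integer root, so $1,r_1,r_2$ are linearly independent over~$\mathbb{Q}$, and $\phi$ vanishes only at $(0,0)$.
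Let $N(P)$ be the number of steps that $\tau$ needs to bring $P$ to $(0,0)$.
We work in the hexagon
\[
H=\{(p,q)\in\Z^2:\ -m\le p,q\le m+1,\ |p-q|\le m+1\}.
\]
The next two lemmas follow \cite[Lemmas~12 and~13]{KSV}, with opposite signs.

\begin{lemma}\label{l:kappa}
Let $P=(p,q)\in H$.
If $p\ge2$ or $p=1>q$, then $\kappa(P)=1$ and $\phi(P)<0$.
Otherwise $\kappa(P)=0$.
In both cases, $\phi(P)\in I^\circ$.
\end{lemma}

\begin{proof}
Since $(m+1)(e_2+e_3)=(\beta+e_3)(e_2+e_3)=1-e_1e_3$ and $e_1>\eta$, we have
\[
\eta-1<e_2+e_1e_3-1\le\theta(P)<1.
\]
If $p\ge2$, then $\theta(P)\ge2e_2-(m-1)e_3>e_2+e_3>\eta$.
If $p=1>q$, then $\theta(P)\ge e_2+e_3>\eta$.
Otherwise $\theta(P)\le\max(e_2,me_3)=e_2<\eta$.
\end{proof}

Consider the following segments in~$\Z^2$:
\begin{align*}
A_k&=\{(j,-k):-k<j\le1\}, & D_k&=\{(j,k):0\le j<k\},\\
B_k&=\{(-k,j):-k\le j<0\}, & E_k&=\{(k,j):2\le j\le k\},\\
C_k&=\{(j,j+k):-k\le j<0\}, & F_k&=\{(j,j-k):2\le j\le k+1\}.
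\end{align*}

\begin{lemma}\label{l:count}
The map $\tau$ preserves~$H$ and moves its points along the chains
\[
D_{k+2}\to E_{k+2}\to F_{k+1}\to A_k\to B_k\to C_k\to D_k\qquad(k\ge1).
\]
On $H\cap D_k$, we have $N=3k$ for odd~$k$ and $N\le3k-2$ for even~$k$.
On $H\cap F_{m+1}$, we have $N=3m+4$ for odd~$m$ and $N\le3m+2$ for even~$m$.
On $H\setminus(C_{m+1}\cup F_{m+1})$, we have $N\le3m+3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:kappa}, we have $|p-\kappa|\le m$ on~$H$, with $\kappa=0$ if $q-p=m+1$ and $\kappa=1$ if $q-p=-m-1$.
Hence $\tau(H)\subseteq H$.
Each arrow is obtained by inserting the value of~$\kappa$, as are
\[
(0,1)\mapsto(1,1)\mapsto(1,0)\mapsto(0,0),\quad (0,2)\mapsto(2,2)\mapsto(2,1)\mapsto(1,0),\quad (1,2)\mapsto(2,1).
\]
This gives the values on $D_1$ and~$D_2$, hence on all $D_k$ and on~$F_{m+1}$.
Every point of $H\setminus(C_{m+1}\cup F_{m+1})$ that is not displayed above lies in $D_k$ with $k\le m+1$, in $A_k\cup B_k\cup C_k$ with $k\le m$, or in $E_{k+2}\cup F_{k+1}$ with $k\le m-1$.
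There $N$ is at most $3k$, $3k+3$ and $3k+5$, respectively.
\end{proof}

The following lemma takes the place of the key lemma \cite[Lemma~11]{KSV}.

\begin{lemma}\label{l:carry}
Let $x,y,z\in I$ with $x=y+z$, and let $(u_n)$ be the coordinates of $\xi_n=T^n(y)+T^n(z)-T^n(x)$, with $u_n=0$ for $n\le0$.
Then, for all~$n$,
\begin{itemize}
\item[(a)] $u_n>m$ implies $h_{n-1}\le0<h_n$; in particular, no two consecutive terms exceed~$m$;
\item[(b)] $(u_{n-2},u_{n-1},u_n)\ne(m+1,0,-m)$;
\item[(c)] $(u_{n-1},u_n)\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\ge1$, and assume the assertions for smaller indices.
Put $(p,q)=(u_{n-2},u_{n-1})$ and $\kappa=\kappa(p,q)$.
We use three facts:
\[
-m\le u_n+mh_{n-1}\le2m,\qquad |h_n-\kappa|\le1,\qquad u_n+u_{n-3}=h_n+h_{n-1}.
\]
Indeed, by~\eqref{e:h}, the number $u_n+mh_{n-1}$ is a sum of two digits minus a third, and $\kappa-h_n=\xi_n-\phi(p,q)$ is a sum of two differences of points of~$I$.
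The third fact is the definition of~$h_n$, used twice.

If $u_n>m$, then $h_{n-1}\le0$ and $h_n\ge u_n-m$, which proves~(a).
If $(p,q,u_n)=(m+1,0,-m)$, then $h_{n-1}\ge0$, i.e., $u_{n-3}\ge m+1$.
This contradicts~(a) and proves~(b).

For (c), note first that $|u_n-q|=|h_n-p|\le|p-\kappa|+1\le m+1$.
If $u_n\ge m+2$, then $h_n\ge2$, so $h_n=2$, $\kappa=1$ and $q\ge p+m$.
Lemma~\ref{l:kappa} gives $p\ge2$, hence $q\ge m+2$, which is false.
If $u_n\le-m-1$, then $h_{n-1}\ge1$, so
\[
0\le h_n+h_{n-1}=u_n+u_{n-3}\le0.
\]
Equality forces $u_{n-3}=-u_n=m+1$ and $h_n=-1$, thus $\kappa=0$ and $q=p-m$.
Lemma~\ref{l:kappa} gives $p\le0$, so $(u_{n-3},p,q)=(m+1,0,-m)$, contrary to~(b).
\end{proof}

To show that the bound is attained, we need a supply of expansions.
For a word $w=w_1\cdots w_k$ over $\{0,\dots,m\}$, write $[w]=\sum w_i(-\beta)^{k-i}$.

\begin{lemma}\label{l:adm}
Let $P\in H$.
Suppose that each letter $m$ of $w$ is followed by a nonzero letter or by~$00$, except that the last letter may be $m$ when $\phi(P)\le0$.
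Then $\fr([w]+\phi(P))=N(P)$.
\end{lemma}

\begin{proof}
Put $f_k=\phi(P)$ and $f_{i-1}=-(w_i+f_i)/\beta$.
It suffices to show, by downward induction, that all $f_i$ lie in~$I^\circ$, for then $T^k(f_0)=\phi(P)$.
From $f_i>\eta-1$ we get $f_{i-1}<\eta$, and even $f_{i-1}<0$ if $w_i\ne0$.
The inequality $f_{i-1}>\eta-1$ amounts to $w_i+f_i<m+\eta-e_3$, which is clear for $w_i<m$.
For $w_i=m$, the hypothesis gives $f_i\le0$ or $f_i=f_{i+2}/\beta^2$.
As $\beta-1>e_1$, we get $f_i<\eta/\beta^2=\eta-(\beta-1)/\beta^2<\eta-e_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fr}]
Let $\mu$ be the asserted maximum.
By Lemma~\ref{l:count}, a point $P\in H$ satisfies $N(P)\le\mu$ unless
\begin{equation}\label{e:bad}
P\in C_{m+1},\qquad\mbox{or}\qquad m=1\ \mbox{and}\ P=(2,0).
\end{equation}
Let $x,y\in\Z_{-\beta}$, and let $k$ be large.

For the difference, apply Lemma~\ref{l:carry} to $x$, $y$, $x-y$, divided by $(-\beta)^k$.
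For $n\ge k$ we have $\xi_n=T^n(\frac{x-y}{(-\beta)^k})$, so $\fr(x-y)=N(P)$ with $P=(u_{k-2},u_{k-1})\in H$.
The first case of~\eqref{e:bad} would give $u_k=m+1$ and $h_k=0$, contrary to~(a).
The second would give $u_k=-1$, contrary to~(b).

For the sum, apply the lemma to $x+y$, $x$, $y$, divided by $(-\beta)^k$.
Now $\fr(x+y)=N(P)$, where the $\tau$-orbit of $P$ consists of the pairs $(-u_{n-2},-u_{n-1})\in-H$, $n\ge k$.
No entry in this orbit exceeds~$m$.
If $P\in H$, this excludes~\eqref{e:bad}.
Otherwise, $P$ or $\tau(P)$ equals $(-m-1,q)$, where $-m\le q\le0$ by (a) and~(c).
Since $\theta(-m-1,q)=\theta(-m,q)-e_2-e_3$ and $\kappa(-m,q)=0$, we have $\kappa(-m-1,q)\in\{-1,0\}$.
The next pair is thus $(q,q+j)\in H\cap(C_j\cup D_j)$ with $j\in\{m,m+1\}$.
As $j$ is then an entry in the orbit, we have $j=m$ and $N(P)\le2+(3m+1)\le\mu$.

It remains to attain~$\mu$.
In the following table, the first six columns are repeated for $j=1,\dots,m$, and $u_n=0$ for $n\le0$.
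\[
\begin{array}{c|cccccc|ccc|cc}
u_n& j&j&0&-j&-j&0& m&m+1&2& 1-m&-m\\
h_n& 1&0&0&0&0&0& 0&1&1& 0&1\\ \hline
x_n& 0&0&0&j&j&0& 0&0&0& 0&m\\
y_n& j&j&0&0&0&0& m&1&2& 0&0\\
z_n& 0&m&0&0&0&0& 0&m&m& 1&0
\end{array}
\]
Keep the first $k$ columns, where $k=5$ if $m=1$, $k=6m+3$ if $m$ is even, and $k=6m+5$ if $m\ge3$ is odd.
Then $P=(u_{k-2},u_{k-1})$ is $(0,-1)\in A_1$, $(m,m+1)\in D_{m+1}$ and $(2,1-m)\in F_{m+1}$, respectively.
In each case, $N(P)=\mu$ and $h_k=\kappa(P)$.
Every column satisfies $u_n+mh_{n-1}=y_n+z_n-x_n$, so \eqref{e:h} gives
\[
[x_1\cdots x_k]-[y_1\cdots y_k]=[z_1\cdots z_k]+\phi(P).
\]
By Lemma~\ref{l:adm} for the point $(0,0)$, both numbers on the left are $(-\beta)$-integers.
The same lemma applies to the right-hand side, because $z_k=m$ only for even~$m$, where $\phi(P)<0$.
So this difference has a fractional part of length~$\mu$.
\end{proof}

\end{document}
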